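\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}

\begin{document}

\title[Strichartz estimates and Helmholtz equations]{On the range of Strichartz estimates and on Helmholtz
equations in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

We determine the exponents $p,q,r\in[1,\infty]$ for which the Schr\"odinger group of the hyperbolic space
$\Hy^N$ maps $L^r(\Hy^N)$ to $L^p(\R;L^q(\Hy^N))$. For $N\geq 3$ the description is complete, including all
endpoint cases. For $N=2$ it is complete except for the segment $q=\infty$, $1<p=r<2$. We also show that the
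nonlinear Helmholtz equation in $\Hy^N$ has solutions of any prescribed size for every bounded coefficient and
every superlinear power, and we prove pointwise decay of the dual variational solutions without a
restriction on the power.

\section{Introduction}

The main subject of this paper is the homogeneous Strichartz estimate
\begin{equation}\label{eq:S}
  \|e^{it\Delta}f\|_{L^p(\R;L^q(\Hy^N))}\leq C\|f\|_{L^r(\Hy^N)}
  \qquad\text{for all } f\in L^2(\Hy^N)\cap L^r(\Hy^N),
\end{equation}
where $\Delta$ is the Laplace--Beltrami operator of the hyperbolic space $\Hy^N$, $N\geq 2$. We ask for which
exponents it is true. We begin by recalling the Euclidean situation.

\medskip

In $\R^N$ scaling forces $2/p+N/q=N/r$. The case $r=2$ goes back to Strichartz~\cite{St}. Its endpoints were
settled by Keel and Tao~\cite{KT} and by Montgomery-Smith~\cite{MS}, who showed that the estimate fails for
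$(N,p,q)=(2,2,\infty)$. Kato~\cite{Ka} obtained estimates for certain $r<2$, and Mandel~\cite{Ma1} proved that
there are none for $r>2$.

\medskip

In $\Hy^N$ there is no scaling and dispersion is stronger. For $r=2$, Anker and Pierfelice~\cite{AP1}
proved~\eqref{eq:S} for a whole triangle of exponents $(1/p,1/q)$; see also Ionescu and Staffilani~\cite{IS}.
Integrating the dispersive estimate of~\cite{AP1} in time gives~\eqref{eq:S} for
\begin{equation}\label{eq:old}
  r<2<q,\qquad \frac1p>N\max\Big\{\frac1r-\frac12,\ \frac12-\frac1q\Big\}.
\end{equation}
In the opposite direction, Casteras and Mandel \cite[Theorem~1.1]{CM} used solutions of the Helmholtz equation to
show that $r\leq 2$ is necessary if $p<\infty$. To our knowledge, the exact range has not been determined. We show
that it is governed by the number
\begin{equation}\label{eq:sigma}
  \sigma(q,r):=\max\Big\{\frac Nr-\frac N2,\quad \frac N2\Big(\frac1r-\frac1q\Big),\quad
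  \frac1r-\frac Nq+\frac{N-2}{2}\Big\}.
\end{equation}

\begin{thm}\label{thm:S}
  Let $N\geq 2$ and $p,q,r\in[1,\infty]$. If $N=2$, exclude the exponents $q=\infty$, $1<p=r<2$.
  Then~\eqref{eq:S} holds if and only if one of the following conditions is satisfied:
  \begin{itemize}
    \item[(i)] $r=2$, and either $(p,q)=(\infty,2)$ or $2\leq p<\infty$, $2<q<\infty$,
      $\frac2p+\frac Nq\geq\frac N2$;
    \item[(ii)] $r<2<q$ and $\frac1p>\sigma(q,r)$;
    \item[(iii)] $1<r<2<q$, $\frac1p=\sigma(q,r)$, $p\geq r$ and $q\neq r'$.
  \end{itemize}
\end{thm}

The sufficiency of (i) is the result of~\cite{AP1}. The three terms in~\eqref{eq:sigma} come from three kinds of
data, each observed at times of size $T\ll1$. The first is a bump of width $T$, which has then spread over a ball
of radius about one. The second is a bump of width $\sqrt T$, as in Euclidean scaling. The third is a spherical
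shell of radius about one and thickness $T$, which focuses at its centre.

Where one of the first two terms dominates, we prove~\eqref{eq:S} by an interpolation argument in the spirit
of~\cite{Ka}. Where the third dominates, we use an additional property of $\Hy^N$: for data in $L^r$ with $r<2$,
frequencies much larger than $1/t$ are negligible in $L^q$ at time $t$.

\begin{rmq}
  (a) As an example, for $N=3$, $p=1$, $q=12$ the estimate~\eqref{eq:S} holds exactly for $4/3<r<2$. None of these
  exponents satisfies~\eqref{eq:old}.

  (b) We have not been able to decide the segment excluded for $N=2$. For $q=\infty$ and $1<r<2$ the theorem
  says that~\eqref{eq:S} is true if $p<r$ and false if $p>r$. It is also false at both ends $p=r=1$ and $p=r=2$ of the
  segment.
\end{rmq}

We now turn to the second topic of~\cite{CM}, the nonlinear Helmholtz equation
\begin{equation}\label{eq:NLH}
  -\Delta u-\rho^2u-\lambda^2u=\Gamma|u|^{p-2}u\quad\text{in }\Hy^N,\qquad \rho:=\frac{N-1}{2},
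\end{equation}
where $\Gamma$ and $u$ are real and $p$ now denotes the power in the nonlinearity. Following the Euclidean
works~\cite{Gu,Ma2}, Casteras and Mandel found small solutions for all $p>2$ and $\Gamma\in L^\infty(\Hy^N)$
\cite[Theorem~1.2]{CM}. By the dual variational method of Ev\'equoz and Weth~\cite{EW} they also found a sequence of
solutions that is unbounded in $L^p(\Hy^N)$, provided that $p$ is Sobolev subcritical, $\Gamma\geq0$,
$\Gamma\not\equiv 0$, and $\Gamma$ is radial or vanishes at infinity \cite[Theorem~1.3]{CM}. None of these
assumptions is needed for the existence of such a sequence.

\begin{thm}\label{thm:NLH}
  Let $N\geq2$, $\lambda>0$, $p>2$ and $\Gamma\in L^\infty(\Hy^N)$. For every $\mu>0$, equation~\eqref{eq:NLH}
  has uncountably many solutions with $\|u\|_{L^p(\Hy^N)}=\mu$. They belong to $W^{2,r}(\Hy^N)$ for all
  $r\in(2,\infty)$ and satisfy $|u(x)|\leq C_ue^{-\rho|x|}$.
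\end{thm}

Here $|x|$ is the geodesic distance from $x$ to a fixed origin. These solutions consist of many bumps of small
amplitude, and we do not claim that they are radial if $\Gamma$ is. The dual variational solutions are of a
different kind. They satisfy
\begin{equation}\label{eq:int}
  u=G\ast(\Gamma|u|^{p-2}u),
\end{equation}
where $G$ is the real fundamental solution recalled in Section~\ref{sec:K}. It is remarked in~\cite{CM} that they
decay like $e^{-\rho|x|}$ if $p>4$, and the authors doubt that this restriction is optimal. It can be removed.

\begin{thm}\label{thm:decay}
  Let $N\geq2$, $\lambda>0$, $p>2$ and $\Gamma\in L^\infty(\Hy^N)$. If $u$ solves~\eqref{eq:int} and belongs to
  $W^{2,r}(\Hy^N)$ for all $r\in(2,\infty)$, then $|u(x)|\leq C_ue^{-\rho|x|}$.
\end{thm}

This is the exact rate found in~\cite{CM} for radial solutions.

\medskip

Section~\ref{sec:K} contains the kernel estimates on which all proofs rest. The three theorems are proved in
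Sections~\ref{sec:S}, \ref{sec:NLH} and~\ref{sec:decay}. We write $U(t)=e^{it\Delta}$ and $\|\cdot\|_\nu$ for the
norm of $L^\nu=L^\nu(\Hy^N)$. The geodesic distance is $d$, the volume element is $dV$, and
$B_R=\{|x|<R\}$. Functions on $[0,\infty)$ are identified with radial functions on $\Hy^N$, and
$\kappa\ast f(x)=\int\kappa(d(x,y))f(y)\,dV(y)$. The symbols $\les$ and $\approx$ hide constants that may depend on
$N$, the exponents, $\lambda$ and $\Gamma$. Finally, we put
$$
  \alpha:=\frac1r-\frac12,\qquad \beta:=\frac12-\frac1q,\qquad\text{so that}\qquad
  \sigma=\max\Big\{N\alpha,\ \frac N2(\alpha+\beta),\ \alpha+N\beta-\frac12\Big\}.
$$

\section{Kernel estimates}\label{sec:K}

We start from the following known result.

\begin{thm}[Theorems 3.4 and 3.6 in \cite{AP1}]\label{thm:AP}
  Estimate~\eqref{eq:S} holds under condition (i) of Theorem~\ref{thm:S}. If $1\leq r<2<q\leq\infty$, then
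  \begin{align}
    \|U(t)f\|_q&\les |t|^{-N\max\{\alpha,\beta\}}\|f\|_r &&(0<|t|\leq2),\label{eq:short}\\
    \|U(t)f\|_q&\les |t|^{-3/2}\|f\|_r &&(|t|\geq1).\label{eq:long}
  \end{align}
\end{thm}

The spherical function $\varphi_\lambda$ is the radial solution of $(\Delta+\rho^2+\lambda^2)\varphi=0$ with
$\varphi(0)=1$. It is real, and $\varphi_0(s)$ is the mean value of $(\cosh s-\omega_1\sinh s)^{-\rho}$ over
$\omega\in S^{N-1}$. We use the standard bounds (see \cite{He,AP2})
\begin{equation}\label{eq:phi}
  0<\varphi_0(s)\les(1+s)e^{-\rho s},\qquad |\varphi_\lambda(s)|\les e^{-\rho s}\quad(\lambda>0).
\end{equation}
The next statement is a known form of the Kunze--Stein phenomenon.

\begin{prop}\label{prop:KS}
  Let $K\geq0$ and $1\leq r<2<q\leq\infty$. Convolution with $\kappa(s)=(1+s)^Ke^{-\rho s}$ is bounded from
  $L^r$ to $L^q$.
\end{prop}
\begin{proof}
  Let $2<\nu<\infty$. Since $\kappa\in L^\nu\cap L^\infty$, the operator is bounded from $L^1$ to $L^\nu$, from
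  $L^1$ to $L^\infty$ and from $L^{\nu'}$ to $L^\infty$. By \cite[Lemma~4.1]{AP2},
  $$
    \|\kappa\ast f\|_\nu\les
    \Big(\int_0^\infty\kappa(s)^{\nu/2}\varphi_0(s)(\sinh s)^{N-1}\,ds\Big)^{2/\nu}\|f\|_{\nu'},
  $$
  and the integral is finite by~\eqref{eq:phi}. Choose $\nu<\min\{q,r'\}$ and interpolate between these four
  bounds.
\end{proof}

We now show that $U(t)f$ satisfies Bernstein's inequality as if its frequencies were bounded by
$t^{-1-\eps}$.

\begin{prop}\label{prop:B}
  Let $1\leq r<2<q_1<q\leq\infty$ and $\eps>0$. For $0<t\leq1$ and $f\in C_0^\infty(\Hy^N)$,
  $$
    \|U(t)f\|_q\les t^{-(1+\eps)N(\frac1{q_1}-\frac1q)}\|U(t)f\|_{q_1}+\|f\|_r .
  $$
\end{prop}
\begin{proof}
  Put $n=\lfloor N/2\rfloor$ and
  $$
    E_t(s)=t^{-1/2}e^{-i\rho^2t}\Big(\frac1{\sinh s}\frac{\partial}{\partial s}\Big)^ne^{is^2/4t}.
  $$
  By \cite[Section~3]{AP1} we have $U(t)f=k_t\ast f$ with the bounded continuous kernel
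  $$
    k_t(s)=c_NE_t(s)\quad(N\text{ odd}),\qquad
    k_t(s)=c_N\int_s^\infty\frac{E_t(z)\sinh z}{\sqrt{\cosh z-\cosh s}}\,dz\quad(N\text{ even}).
  $$
  The proof of Proposition~3.1 in~\cite{AP1} shows that
  $$
    E_t(s)=t^{-1/2}e^{-i\rho^2t}e^{is^2/4t}\sum_{j=1}^nt^{-j}f_j(s),\qquad |f_j(s)|\les(1+s)^ne^{-ns}.
  $$
  Each derivative with respect to $t\in(0,1]$ costs at most a factor $C(1+s)^2t^{-2}$. Hence, for fixed $m\in\N$
  and $K=2m+n$,
  $$
    |\partial_t^mE_t(s)|\les t^{-2m-N}(1+s)^Ke^{-ns}.
  $$
  If $N$ is odd, then $n=\rho$. If $N$ is even, then $n=\rho+\frac12$, and the substitution
  $\cosh z=w\cosh s$ gives
  $$
    \int_s^\infty\frac{(1+z)^Ke^{-nz}\sinh z}{\sqrt{\cosh z-\cosh s}}\,dz
    \les\frac{(1+s)^K}{(\cosh s)^{\rho}}\int_1^\infty\frac{(1+\log w)^K}{w^n\sqrt{w-1}}\,dw
    \les (1+s)^Ke^{-\rho s}.
  $$
  In both cases $|\partial_t^mk_t(s)|\les t^{-2m-N}(1+s)^Ke^{-\rho s}$. Let $v=U(t)f$. Since
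  $\Delta^mv=(-i\partial_t)^mk_t\ast f$, Proposition~\ref{prop:KS} yields
  \begin{equation}\label{eq:Dm}
    \|\Delta^mv\|_q\les t^{-2m-N}\|f\|_r .
  \end{equation}

  Now take $\tau=t^{2+2\eps}$ and $m\geq N/(2\eps)$, and write
  $$
    v=(1-e^{\tau\Delta})^mv-\sum_{j=1}^m\binom mj(-1)^je^{j\tau\Delta}v .
  $$
  The heat semigroup is contractive on $L^q$, and
  $1-e^{\tau\Delta}=-\int_0^\tau e^{\theta\Delta}\Delta\,d\theta$. So by~\eqref{eq:Dm} the first term has
  $L^q$-norm at most $\tau^m\|\Delta^mv\|_q\les t^{2m\eps-N}\|f\|_r\leq\|f\|_r$. The heat kernel is bounded by
  $C\tau^{-N/2}$, so each of the other terms has $L^q$-norm at most
  $C\tau^{-\frac N2(1/q_1-1/q)}\|v\|_{q_1}$.
\end{proof}

For the Helmholtz equation we use the function $G$ from \cite[Corollary~2.1]{CM}. It is a real radial
fundamental solution of $-\Delta-\rho^2-\lambda^2$ and satisfies
\begin{equation}\label{eq:G}
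  |G(s)|\les G_0(s)+e^{-\rho s},\qquad 0\leq G_0\in L^1(\Hy^N),\quad G_0(s)=0\ \text{ for }s>1.
\end{equation}

\begin{prop}\label{prop:conv}
  Let $\gamma>\rho$. Then for all $x,z\in\Hy^N$
  $$
    \int_{\Hy^N}\big(e^{-\rho d(x,y)}+|G(d(x,y))|\big)e^{-\gamma d(y,z)}\,dV(y)\les e^{-\rho d(x,z)} .
  $$
\end{prop}
\begin{proof}
  The contribution of $G_0$ is $\les e^{-\gamma d(x,z)}$, so it suffices to treat $e^{-\rho d(x,y)}$. Let
  $(s,\omega)$ be polar coordinates of $y$ about $z$, with the first axis pointing towards $x$, and let $a=d(x,z)$. Then
  $$
    \cosh d(x,y)=\cosh a\cosh s-\omega_1\sinh a\sinh s\geq\cosh a\,(\cosh s-|\omega_1|\sinh s).
  $$
  So the mean value of $e^{-\rho d(x,y)}$ over $\omega$ is at most $2(\cosh a)^{-\rho}\varphi_0(s)$.
  By~\eqref{eq:phi} the integral is $\les e^{-\rho a}\int_0^\infty(1+s)e^{(\rho-\gamma)s}\,ds$.
\end{proof}

\section{Proof of Theorem~\ref{thm:S}}\label{sec:S}

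For an interval $I$ let $M_{p,q,r}(I)\in(0,\infty]$ be the best constant in~\eqref{eq:S} with $I$ in place of
$\R$. We omit the exponents when they are clear.

\medskip

\noindent\textbf{\textit{Sufficiency of (ii):}} By complex conjugation it is enough to consider positive times,
and $M([1,\infty))<\infty$ by~\eqref{eq:long}. To treat $(0,1)$ we distinguish two cases.

\smallskip

\emph{Case A: $r=1$ or $N\beta<1+(N-2)\alpha$.} Define $\tilde p$ by $1/\tilde p=\frac N2(\beta-\alpha)_+$. In this
case the third term in $\sigma$ does not exceed the second, so $\sigma=N\alpha+1/\tilde p$. We claim that
\begin{equation}\label{eq:local}
  M_{\tilde p,q,r}([T,2T])\les T^{-N\alpha}\qquad(0<T\leq1).
\end{equation}
For $\beta\leq\alpha$, which includes $r=1$, this is~\eqref{eq:short}. For $\beta>\alpha$ put
$$
  \beta_0=\frac{\beta-\alpha}{1-2\alpha}\in\Big(0,\frac1N\Big),\qquad
  \frac1{p_0}=\frac{N\beta_0}2,\qquad \frac1{q_0}=\frac12-\beta_0 .
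$$
By Theorem~\ref{thm:AP} we have $M_{p_0,q_0,2}([T,2T])\les1$ and $M_{\infty,\infty,1}([T,2T])\les T^{-N/2}$.
We apply the Riesz--Thorin theorem for mixed norms~\cite{BP} with weight $2\alpha$ on the second estimate. Since
$$
  \frac{1-2\alpha}{p_0}=\frac1{\tilde p},\qquad \frac{1-2\alpha}{q_0}=\frac1q,\qquad
  \frac{1-2\alpha}2+2\alpha=\frac1r,
$$
this gives~\eqref{eq:local}. H\"older's inequality now implies
\begin{equation}\label{eq:localp}
  M_{p,q,r}([T,2T])\les T^{1/p-\sigma}\qquad\text{whenever }1/p>\sigma,
\end{equation}
which is summable over $T=2^{-k}$, $k\geq1$.

\smallskip

\emph{Case B: $r>1$ and $\beta\geq\beta_*:=\frac1N(1+(N-2)\alpha)$.} Note that $\beta_*>\alpha$. For
$\beta_1\in(\alpha,\beta_*)$ and $\eps>0$ put
$$
  \frac1{q_1}=\frac12-\beta_1,\qquad \sigma_1=\frac N2(\alpha+\beta_1),\qquad
  \sigma_2=\sigma_1+(1+\eps)N(\beta-\beta_1).
$$
As $\beta_1\to\beta_*$ and $\eps\to0$, the number $\sigma_2$ tends to $\alpha+N\beta-\frac12<1/p$. So we may fix
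$\beta_1,\eps$ with $\sigma_1<\sigma_2<1/p$. The pair $(q_1,r)$ belongs to Case~A and $\sigma(q_1,r)=\sigma_1$.
Proposition~\ref{prop:B}, estimate~\eqref{eq:localp} for $(p,q_1,r)$ and the density of test functions give
$$
  M_{p,q,r}([T,2T])\les T^{1/p-\sigma_2}+T^{1/p}\qquad(0<T\leq\tfrac12).
$$
This is again summable over $T=2^{-k}$. \qed

\medskip

\noindent\textbf{\textit{Sufficiency of (iii):}} As before, only the time interval $(0,1)$ has to be considered. From
$\alpha+N\beta-\frac12\leq1/p\leq1/r=\alpha+\frac12$ we get $N\beta\leq1$. Hence $N\beta<1+(N-2)\alpha$, unless
$N=2$ and $q=\infty$. In the latter case $\sigma=1/r$, so $p=r$, and these are the excluded exponents. Thus we are
in Case~A.

We claim that in Case~A the sublinear operator $Sf(t):=\|U(t)f\|_q$ satisfies the weak type estimate
\begin{equation}\label{eq:weak}
  |\{t\in(0,1):Sf(t)>h\}|\les h^{-1/\sigma}\qquad\text{for }\|f\|_r=1,\ h>0 .
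\end{equation}
If $\tilde p=\infty$, this follows from~\eqref{eq:short}. Otherwise let $T_0=h^{-1/\sigma}$, and apply Chebyshev's
inequality and~\eqref{eq:local} on the intervals $[2^kT_0,2^{k+1}T_0]$, $k\geq0$, that meet $(0,1)$. The measure
in~\eqref{eq:weak} is at most
$$
  T_0+C\sum_{k\geq0}h^{-\tilde p}(2^kT_0)^{-N\alpha\tilde p}\les T_0+T_0^{(\sigma-N\alpha)\tilde p}=2T_0 .
$$

Now keep $q$ fixed and vary $r$. All nearby values of $r$ belong to Case~A. Since $\alpha\neq\beta$, the function
$1/r\mapsto\sigma(q,r)$ is affine and nonconstant near the given value, and $\sigma<1$ there. We
apply~\eqref{eq:weak} for one slightly smaller and one slightly larger value of $r$. By the Marcinkiewicz theorem
in Lorentz spaces \cite[Chapter~V, Theorem~3.15]{SW}, $S$ maps $L^r$ to $L^{p,r}(0,1)$. This space embeds into
$L^p(0,1)$ because $r\leq p$. \qed

\medskip

For the converse we need two propositions. Fix a smooth function $\chi\geq0$ on $[0,\infty)$ that equals $1$ near $0$
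and vanishes on $[1,\infty)$. For $0<\delta\leq1$ let $g_\delta$ be the positive multiple of $\chi(|x|/\delta)$
with $\|g_\delta\|_2=1$. Then
\begin{equation}\label{eq:g}
  \|g_\delta\|_\nu\approx\delta^{N(\frac1\nu-\frac12)},\qquad
  \|\nabla U(t)g_\delta\|_2=\|\nabla g_\delta\|_2\les\delta^{-1}.
\end{equation}
The first proposition treats the three examples from the introduction. Thin shells also appear among Foschi's
counterexamples to inhomogeneous estimates in $\R^N$~\cite{Fo}. We use a pigeonhole argument, which avoids
kernel asymptotics.

\begin{prop}\label{prop:lower}
  Let $1\leq r\leq2<q\leq\infty$ and $1\leq p<\infty$. Then
  \begin{align}
    \|U(t)g_\delta\|_q&\gtrsim(\delta+t/\delta)^{-N\beta} &&(0\leq t\leq2\delta),\label{eq:bump}\\
    M([T,2T])&\gtrsim T^{1/p-\sigma} &&(0<T\leq1).\label{eq:lower}
  \end{align}
\end{prop}
\begin{proof}
  Let $u=U(t)g_\delta$ and $\eta(x)=\min\{|x|/R,1\}$. The equation and~\eqref{eq:g} give
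  $$
    \Big|\frac d{dt}\int\eta|u|^2\,dV\Big|\leq2\int|\nabla\eta||u||\nabla u|\,dV\les\frac1{R\delta},
  $$
  and $\int\eta g_\delta^2\,dV\leq\delta/R$. Since $\eta=1$ outside $B_R$, there is a constant $K\geq1$ such that
  \begin{equation}\label{eq:mass}
    \int_{B_R}|U(t)g_\delta|^2\,dV\geq\frac12\qquad\text{for }R=K(\delta+|t|/\delta).
  \end{equation}
  For $|t|\leq2\delta$ we have $R\leq3K$ and hence $|B_R|\les R^N$. So H\"older's inequality
  gives~\eqref{eq:bump}. Using $\|g_\delta\|_r\approx\delta^{N\alpha}$ and choosing $\delta=T$ and $\delta=\sqrt T$,
  we obtain
  $$
    M([T,2T])\gtrsim T^{1/p-N\alpha}\qquad\text{and}\qquad M([T,2T])\gtrsim T^{1/p-N(\alpha+\beta)/2}.
  $$

  For the third term in $\sigma$, consider the radial functions $v(t)=U(-t)g_T$ with $t\in[T,2T]$.
  By~\eqref{eq:short} and~\eqref{eq:g} we have $\|v(t)\|_\infty\les T^{-N/2}\|g_T\|_1\les1$. Together
  with~\eqref{eq:mass}, this shows that there is $R_0\in(0,1)$, independent of $t$ and $T$, with
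  $$
    \int_A|v(t)|^2\,dV\geq\frac14,\qquad A:=B_{3K}\setminus B_{R_0}.
  $$
  Divide $A$ into $J=\lceil\Lambda/T\rceil$ concentric shells $A_j$ of equal thickness, and let $m_j(t)$ be the mean
  value of $v(t)$ over $A_j$. The density $(\sinh s)^{N-1}$ is bounded above and below on $[R_0,3K]$. So the
  one-dimensional Poincar\'e inequality and~\eqref{eq:g} give
  $$
    \sum_{j=1}^J\int_{A_j}|v(t)-m_j(t)|^2\,dV\les J^{-2}\|\nabla v(t)\|_2^2\les\Lambda^{-2}.
  $$
  Fix $\Lambda\geq1$ so large that the left hand side is at most $\frac18$. Then $|A_j|\approx J^{-1}\approx T$ and
  $\sum_j|A_j||m_j(t)|^2\geq\frac18$, so $J^{-1}\sum_j|m_j(t)|^2\gtrsim1$. This implies
  $J^{-1}\sum_j|m_j(t)|^p\gtrsim1$, by H\"older's inequality if $p\geq2$ and by $|m_j(t)|\les1$ if $p<2$.
  Integrating in $t$, we find an index $j$ with
  $$
    \int_T^{2T}|m_j(t)|^p\,dt\gtrsim T .
  $$
  Let $f$ be the indicator function of this shell. Then $\|f\|_r\approx T^{1/r}$ and
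  $$
    \|U(t)f\|_q\geq\frac{|\langle U(t)f,g_T\rangle|}{\|g_T\|_{q'}}
    =\frac{|A_j||m_j(t)|}{\|g_T\|_{q'}}\approx T^{1-N\beta}|m_j(t)| .
  $$
  Therefore $M([T,2T])\gtrsim T^{1/p+1-N\beta-1/r}=T^{1/p-(\alpha+N\beta-1/2)}$.
\end{proof}

The second proposition is the standard random sign argument.

\begin{prop}\label{prop:signs}
  Assume that~\eqref{eq:S} holds with $r\leq2$, and that there are infinitely many intervals $I_k$ with disjoint
  interiors such that $\inf_kM(I_k)>0$. Then $p\geq r$.
\end{prop}
\begin{proof}
  Suppose that $p<r$. Choose $c>0$ and $f_k$ with $\|f_k\|_r=1$ and $\|U(t)f_k\|_{L^p(I_k;L^q)}\geq c$. Let
  $f=\sum_{k=1}^n\epsilon_kf_k$ with independent uniformly distributed signs $\epsilon_k$. Since $r\leq2$,
  $$
    \mathbb E\|f\|_r^r\leq\int\Big(\sum_{k=1}^n|f_k|^2\Big)^{r/2}dV\leq n,
  $$
  and hence $\mathbb E\|f\|_r^p\leq n^{p/r}$. Conditioning on $\epsilon_k$ and using Jensen's inequality, we get
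  $\mathbb E\|U(t)f\|_q^p\geq\|U(t)f_k\|_q^p$. We integrate this over $I_k$ and sum over $k$. Then~\eqref{eq:S} gives
  $nc^p\leq C^pn^{p/r}$, which is false for large $n$.
\end{proof}

\noindent\textbf{\textit{Necessity:}} Assume~\eqref{eq:S}, and let $\phi\neq0$ be a test function. If $r>2$, take
$f=U(-T)\phi$. The left hand side of~\eqref{eq:S} is positive and independent of $T$, while $\|f\|_r\to0$ as
$T\to\infty$ by~\eqref{eq:long}. Hence $r\leq2$. If $q<2$, then
$\|\phi\|_2^2\leq\|U(t)\phi\|_q^q\|U(t)\phi\|_\infty^{2-q}$ and~\eqref{eq:long} give $\|U(t)\phi\|_q\to\infty$. Hence
$q\geq2$.

If $q=2$, conservation of mass forces $p=\infty$. If $p=\infty$, letting $t\to0$ gives
$\|\phi\|_q\les\|\phi\|_r$ for all test functions, so $q\leq r$ and therefore $q=r=2$. Apart from the triple
$(p,q,r)=(\infty,2,2)$, we thus have $p<\infty$ and $r\leq2<q$. Now~\eqref{eq:lower} implies
\begin{equation}\label{eq:nec}
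  1/p\geq\sigma .
\end{equation}

\smallskip

\emph{The case $r=2$.} The numbers $M([k,k+1])$ are all equal, so $p\geq2$ by Proposition~\ref{prop:signs}.
From~\eqref{eq:nec} we get $2/p+N/q\geq N/2$. So (i) holds unless $q=\infty$, and then $N=p=2$. We rule out this
case by a blow-up argument.

Identify $\Hy^2$ with $\R^2$ by normal coordinates at the origin. For $f\in C_0^\infty(\R^2)$ put
$f_\eps=f(\cdot/\eps)$ and $u_\eps(t,x)=(U(\eps^2t)f_\eps)(\eps x)$. We have
$\eps^{-1}\|f_\eps\|_2\to\|f\|_{L^2(\R^2)}$, and the hyperbolic volume density is at least $1$. Hence $(u_\eps)$ is
bounded in $L^\infty(\R;L^2(\R^2))$, and~\eqref{eq:S} gives
$$
  \limsup_{\eps\to0}\|u_\eps\|_{L^2(\R;L^\infty(\R^2))}\leq C\|f\|_{L^2(\R^2)} .
$$
The function $u_\eps$ solves the Schr\"odinger equation with initial value $f$ for a metric that converges to
the Euclidean one in $C^\infty_{loc}$. So every weak-$*$ limit in $L^\infty(\R;L^2(\R^2))$ is a distributional solution of the
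Euclidean Cauchy problem, and by uniqueness it is the Euclidean evolution of $f$. By lower semicontinuity, the
Euclidean estimate with $(N,p,q,r)=(2,2,\infty,2)$ would hold. This contradicts~\cite{MS}.

\smallskip

\emph{The case $r<2$.} If~\eqref{eq:nec} is strict, then (ii) holds. So let $1/p=\sigma$. By~\eqref{eq:lower},
Proposition~\ref{prop:signs} applies to the intervals $[2^{-k},2^{1-k}]$ and gives $p\geq r$.

Suppose that $q=r'$, that is, $\alpha=\beta$. Then $1/p=N\alpha$, and~\eqref{eq:bump} gives
$\|U(t)g_\delta\|_q\gtrsim t^{-1/p}\|g_\delta\|_r$ for $\delta^2\leq t\leq\delta$. Hence
$M(\R)^p\gtrsim\log(1/\delta)$ for all $\delta$, a contradiction.

Suppose that $r=1$, so that $1/p=N/2$. For $t>0$ the functions $U(t)g_\delta/\|g_\delta\|_1$ converge pointwise to
the kernel $k_t$ as $\delta\to0$. So~\eqref{eq:S} and Fatou's lemma give $\int_0^1\|k_t\|_q^p\,dt<\infty$. But
Minkowski's inequality and~\eqref{eq:bump} with $\delta=t$ show that
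$$
  \|k_t\|_q\geq\frac{\|U(t)g_t\|_q}{\|g_t\|_1}\gtrsim t^{-N/2}=t^{-1/p}\qquad(0<t\leq1),
$$
again a contradiction. Thus (iii) holds. \qed

\section{Proof of Theorem~\ref{thm:NLH}}\label{sec:NLH}

As in \cite{Gu,Ma2,CM}, we perturb a solution of the linear equation by means of the contraction mapping principle. We
choose a norm in which a long chain of small bumps remains small.

Let $x_1,\dots,x_n$ be consecutive points on a geodesic with spacing $\ell\geq1$, and put
$$
  w_j(x)=e^{-\rho d(x,x_j)},\qquad w=\sum_{j=1}^nw_j .
$$
The constants $C_0,\dots,C_3$ below do not depend on $n$ or $\ell$. If $x_i$ is closest to $x$ among these points,
then $|i-j|\ell\leq2d(x,x_j)$ for all $j$. Hence
$$
  w\leq\sum_{j=1}^nw_j^{1/2}\leq\sum_{k\in\Z}e^{-\rho|k|/4}=:C_0 .
$$
H\"older's inequality gives $w^{p-1}\leq\big(\sum_jw_j^{p/2}\big)\big(\sum_jw_j^{1/2}\big)^{p-2}$. So
Proposition~\ref{prop:conv} with $\gamma=p\rho/2>\rho$ yields
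\begin{equation}\label{eq:w}
  |G|\ast w^{p-1}\leq C_1w .
\end{equation}

Let $X$ be the Banach space of real measurable functions with $\|u\|_X:=\|u/w\|_\infty<\infty$. By~\eqref{eq:w},
the map $F(u)=G\ast(\Gamma|u|^{p-2}u)$ satisfies
$$
  \|F(u)-F(v)\|_X\leq C_2\max\{\|u\|_X,\|v\|_X\}^{p-2}\|u-v\|_X .
$$
For $a\in\R^n$, the function $\phi_a=\sum_ja_j\varphi_\lambda(d(\cdot,x_j))$ solves the linear Helmholtz equation,
and $\|\phi_a\|_X\leq C_3|a|_\infty$ by~\eqref{eq:phi}. Fix $\eps>0$, independently of $n$ and $\ell$, such that
$$
  C_2(2C_3\eps)^{p-2}\leq\frac12,\qquad C_0C_2(2C_3\eps)^{p-1}\leq\frac\eps8 .
$$
For $|a|_\infty\leq\eps$, the map $u\mapsto\phi_a+F(u)$ is a contraction of the closed ball of radius $2C_3\eps$ in $X$.
Its fixed point $u_a$ depends continuously on $a$, vanishes for $a=0$, and satisfies
\begin{equation}\label{eq:close}
  \|u_a-\phi_a\|_\infty\leq\eps/8 .
\end{equation}
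It solves~\eqref{eq:NLH} and is bounded by a multiple of $e^{-\rho|x|}$. So $u_a$ and $\Delta u_a$ belong to $L^r$ for
all $r>2$. Local elliptic estimates, which are uniform on unit balls, give $u_a\in W^{2,r}(\Hy^N)$ for
$2<r<\infty$.

\medskip

It remains to adjust the norm. Choose $s_0\in(0,\frac12)$ with $\varphi_\lambda\geq\frac34$ on $[0,s_0]$.
By~\eqref{eq:phi} we may fix $\ell$ so large that, for all $n$ and $i$,
\begin{equation}\label{eq:diag}
  \sum_{j\neq i}|\varphi_\lambda(d(x,x_j))|\leq\frac18\qquad\text{if }d(x,x_i)\leq s_0 .
\end{equation}
If all $a_j$ lie in $[\eps/2,\eps]$, then $\phi_a\geq\eps/4$ on the $n$ disjoint balls of radius $s_0$ about the
points $x_i$. By~\eqref{eq:close} we have $u_a\geq\eps/8$ there. Hence
$\|u_a\|_p\geq\frac\eps8(n|B_{s_0}|)^{1/p}$, and we fix $n\geq2$ so that this number exceeds $\mu$.

Since $X$ embeds into $L^p$, the norm $\|u_a\|_p$ is continuous in $a$. So for every $b\in[\frac12,1]$ there is
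$\tau_b\in(0,\eps)$ such that $\|u_a\|_p=\mu$ for $a=\tau_b(b,1,\dots,1)$. These vectors are distinct for distinct
$b$. The matrix $(\varphi_\lambda(d(x_i,x_j)))_{i,j}$ is strictly diagonally dominant by~\eqref{eq:diag}, so
$\phi_a=u_a-F(u_a)$ determines $a$. The solutions are therefore distinct. \qed

\section{Proof of Theorem~\ref{thm:decay}}\label{sec:decay}

By Sobolev embedding, $u$ belongs to $L^\nu$ for all $\nu\in(2,\infty]$ and tends to zero at infinity. Fix
$m\in(2,\infty)$ so large that $m(p-2)>2$ and $m'<p-1$. Let $W$ be equal to $|\Gamma||u|^{p-2}$ outside $B_R$ and
to zero in $B_R$. Then $\|W\|_m+\|W\|_\infty\to0$ as $R\to\infty$. Define $Qv=|G|\ast(Wv)$. Applying
Proposition~\ref{prop:conv} to the part of the integral in~\eqref{eq:int} over $B_R$, we get
\begin{equation}\label{eq:iter}
  |u|\leq C_Re^{-\rho|\cdot|}+Q|u| .
\end{equation}

We estimate $Q$ in two spaces. First choose $\nu>2$ with $1/\nu+1/m>\frac12$. By~\eqref{eq:G}, Young's inequality
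and Proposition~\ref{prop:KS},
$$
  \|Qv\|_\nu\les(\|W\|_\infty+\|W\|_m)\|v\|_\nu .
$$
Next let $Y$ be the space with norm $\|v\|_Y=\|e^{\rho|\cdot|/m'}v\|_\infty$. By H\"older's inequality and
Proposition~\ref{prop:conv} with $\gamma=\rho m'$,
\begin{align*}
  \int e^{-\rho d(x,y)}W(y)e^{-\rho|y|/m'}\,dV(y)
  &\leq\|W\|_m\Big(\int e^{-\rho|y|}e^{-\rho m'd(y,x)}\,dV(y)\Big)^{1/m'}\\
  &\les\|W\|_m\,e^{-\rho|x|/m'} .
\end{align*}
The part $G_0$ of the kernel contributes at most $C\|W\|_\infty e^{-\rho|x|/m'}$. So for large $R$ the operator
$Q$ has norm at most $\frac12$ on both $L^\nu$ and $Y$.

Since $Q$ preserves positivity, iterating~\eqref{eq:iter} gives
$$
  |u|\leq C_R\sum_{k=0}^{n-1}Q^k\big(e^{-\rho|\cdot|}\big)+Q^n|u| .
$$
The sum is bounded in $Y$ uniformly in $n$, and the last term tends to zero in $L^\nu$. Hence $u\in Y$. It follows that
$|u|^{p-1}\leq Ce^{-\gamma|\cdot|}$ with $\gamma=\rho(p-1)/m'>\rho$. Now~\eqref{eq:int} and
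Proposition~\ref{prop:conv} give $|u|\leq C_ue^{-\rho|\cdot|}$. \qed

\end{document}
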